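# A short proof that information complexity is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Schneider proved that the zero-error information complexity of a function with a truth table of size $N$ can be approximated within $\alpha$ in time $2^{\exp((N/\alpha)^{O(N)})}$. We give a short, self-contained proof. The algorithm iterates one averaging recurrence on a grid, and the analysis smooths the resulting table and applies Taylor's theorem. The proof also lowers the running time to a single exponential. It shows further that $\mathrm{poly}(N/\alpha)$ bits of communication suffice to come within $\alpha$ of the information complexity, where the previous bound was $(N/\alpha)^{O(N)}$ rounds.

## 1. Introduction

Let $f:\mathcal A\times\mathcal B\to\{0,1\}$, where $\mathcal A,\mathcal B$ are finite and nonempty. Let $(A,B)$ have an arbitrary distribution $\mu$ on $\mathcal A\times\mathcal B$. Logarithms are to base 2. Put
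$$N=|\mathcal A|\,|\mathcal B|,\qquad n=|\mathcal A|+|\mathcal B|,\qquad L=\log N,$$
so that $2\le n\le N+1$ and $L\le n$.

We use the model of [3]. A *protocol* is a finite binary tree in which each internal node belongs to Alice or to Bob. The owner sends a random bit whose distribution depends only on the node and the owner's input. A protocol *computes* $f$ if its leaves are labelled so that the leaf reached on input $(a,b)$ always has label $f(a,b)$, even when $\mu(a,b)=0$. Writing $\Pi$ for the leaf reached, define
$$IC_\mu(\pi)=I(A;\Pi\mid B)+I(B;\Pi\mid A),\qquad IC_\mu(f)=\inf_{\pi\text{ computes }f}IC_\mu(\pi).$$

### Previous results

Ma and Ishwar [7] characterized bounded-round information complexity by iterated concave envelopes, without a general rate of convergence. Braverman and Schneider [3] proved that:

- $IC_\mu(f)$ can be approximated within $\alpha$ in time $2^{\exp((N/\alpha)^{O(N)})}$;
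- some protocol for $f$ with $(N/\alpha)^{O(N)}$ rounds has cost at most $IC_\mu(f)+\alpha$.

We know of no later simplification or improvement of these results. For the two-bit AND function, $\Omega(\alpha^{-1/2})$ rounds can be necessary [2].

The proof in [3] has five preparatory stages. It perturbs $\mu$, keeps posteriors away from the boundary, subdivides signals, rounds signals to a finite set, and bundles them into rounds. It then invokes three earlier theorems: compression of bounded-round protocols, the direct sum theorem, and continuity of information complexity at zero error.

### What is new

Our proof uses none of these stages or theorems, and it gives stronger bounds.

**Theorem.** *Let $0<\alpha\le1$.*

1. *There is an algorithm that, given $f,\mu,\alpha$, returns a number within $\alpha$ of $IC_\mu(f)$ in time $(n/\alpha)^{O(n)}$.*
2. *Some protocol $\pi$ of depth $(n/\alpha)^{O(1)}$ computes $f$ and satisfies $IC_\mu(\pi)\le IC_\mu(f)+\alpha$.*

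Since $n\le N+1$, this implies both results of [3]. Part 2 also answers the question, raised in [3], of whether the number of rounds must depend exponentially on $N$: it need not. We have not optimized the exponents.

### The idea and its sources

A nearly optimal protocol may be arbitrarily long, so rounding its steps one at a time can accumulate error. We never modify that protocol. Instead, we tabulate the best short protocols that move on a grid (Section 3). We then turn the table into a function that is *exactly* concave in each player's coordinates (Section 4). Such a function bounds every protocol, whatever its length (Section 5).

Concealed information and its bounds by separately concave functions are standard [2, 4, 7]. See [1] for the underlying geometry and [9] for a recent application. Similar grid recurrences are used to compute rank-one convex envelopes [5, 8]. Smoothing a discrete solution to estimate its error is an idea of Krylov [6] from stochastic control. A quadratic potential also appears in [3]. We borrow these ideas, but the proof uses no result from these papers.

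## 2. Concealed information

A *state* is a vector $z=(x,y)\in\mathbb R_{\ge0}^{\mathcal A}\times\mathbb R_{\ge0}^{\mathcal B}=\mathbb R_{\ge0}^n$. Products, inequalities and ceilings of vectors are taken coordinatewise, and $\mathbf 1$ is the all-ones vector. A vector in $\mathbb R^n$ is *one-sided* if it vanishes on all of Alice's coordinates or on all of Bob's.

For a node $v$ of a protocol, let $x_v(a)$ be the product of the probabilities, on input $a$, of Alice's bits along the path to $v$. Define $y_v(b)$ likewise for Bob, and put $z_v=(x_v,y_v)$. Then
$$\Pr[v\text{ is reached on input }(a,b)]=x_v(a)\,y_v(b).$$
The root has state $\mathbf 1$. If Alice speaks at $v$, its children $v0,v1$ satisfy
$$x_{v0}+x_{v1}=x_v,\qquad y_{v0}=y_{v1}=y_v, \tag{1}$$
and symmetrically if Bob speaks.

Given a state $(x,y)$, let $\nu(a,b)=\mu(a,b)x(a)y(b)$, with marginals $\nu_A,\nu_B$. Define
$$\varphi(x,y)=\sum_{a,b:\ \nu(a,b)>0}\nu(a,b)\log\frac{\nu_A(a)\,\nu_B(b)}{\nu(a,b)^2}.$$
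This function has three properties:

> **(P)** It is nonnegative, it is nondecreasing in each coordinate, and $\varphi(\beta x,\gamma y)=\beta\gamma\,\varphi(x,y)$ for $\beta,\gamma\ge0$.

Only monotonicity needs comment. The sum is continuous in $\nu$, and for positive $\nu$ its derivative with respect to $\nu(a,b)$ is $\log\bigl(\nu_A(a)\nu_B(b)/\nu(a,b)^2\bigr)\ge0$.

We have $\varphi(\mathbf 1)=H(A|B)+H(B|A)\le L$. At a leaf $t$ we have $\nu(a,b)=\Pr[A=a,B=b,\Pi=t]$. Summing over leaves gives $\sum_t\varphi(z_t)=H(A|B\Pi)+H(B|A\Pi)$, and therefore
$$IC_\mu(\pi)=\varphi(\mathbf 1)-\sum_t\varphi(z_t). \tag{2}$$
We say that $\pi$ *conceals* $\sum_t\varphi(z_t)$. Let $V$ be the supremum of this quantity over protocols computing $f$. Then
$$IC_\mu(f)=\varphi(\mathbf 1)-V,\qquad 0\le V\le L.$$

Finally, define
$$g(x,y)=\max\{\varphi(x\mathbf 1_S,\ y\mathbf 1_{S'}) : f\text{ is constant on }S\times S'\},$$
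where $\mathbf 1_S$ is the indicator vector of $S$. The function $g$ inherits (P). If a protocol computes $f$, then $f$ is constant on $\operatorname{supp}x_t\times\operatorname{supp}y_t$ at each leaf $t$, so
$$\varphi(z_t)\le g(z_t). \tag{3}$$

## 3. The algorithm

Fix an integer $q\ge7$, and set
$$\ell=q^3,\qquad s=q^6,\qquad K=q^7,\qquad T=q^9,\qquad M=2nK.$$
Here $K$ is the scale of the grid and $T$ is the number of iterations. In the analysis, $s$ will be a smoothing width and $\ell$ a step length.

On the grid $\Gamma=\{0,1,\dots,M\}^n$, compute
$$W_0=g,\qquad W_{k+1}(z)=\max_d\frac{W_k(z+d)+W_k(z-d)}2, \tag{4}$$
where $d$ ranges over the one-sided integer vectors with $z\pm d\in\Gamma$, including $d=0$. Put
$$w=\max\{W_T(z):z\in\Gamma,\ z\le(K+6s)\mathbf 1\},\qquad \widehat V=\frac{w}{(K+6s)^2}.$$
**The algorithm outputs $\varphi(\mathbf 1)-\widehat V$.**

Each step of (4) corresponds to one bit of communication, which gives the easy direction.

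**Lemma 1.** *Some protocol of depth at most $T+L+4$ computes $f$ and conceals at least $\widehat V$. In particular, $\widehat V\le V$.*

*Proof.* We first show by induction on $k$ that for each $z\in\Gamma$ there is a protocol of depth $k$, not necessarily computing $f$, whose leaves satisfy
$$\sum_t g(z\,z_t)=W_k(z).$$
For $k=0$, take the one-node tree.

For the inductive step, write $z=(x,y)$ and let $d$ attain the maximum in (4). By symmetry, suppose $d=(e,0)$. Alice sends $1$ with probability
$$p(a)=\frac{x(a)+e(a)}{2x(a)},$$
taking $p(a)=1/2$ if $x(a)=0$. This is a probability because $|e(a)|\le x(a)$. After a $1$, the players run the depth-$k$ protocol for $z+d$. After a $0$, they run the one for $z-d$. Since $xp=(x+e)/2$ and $x(\mathbf 1-p)=(x-e)/2$, property (P) shows that the two branches contribute $W_k(z+d)/2$ and $W_k(z-d)/2$. This completes the induction.

Now take $k=T$ and a point $z\le (K+6s)\mathbf 1$ attaining $w$. By (P),
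$$w=\sum_t g(z\,z_t)\le(K+6s)^2\sum_t g(z_t),$$
so $\sum_t g(z_t)\ge\widehat V$.

Extend the protocol at each leaf $t$, using a rectangle $S\times S'$ that attains $g(z_t)$. Alice announces whether $a\in S$, and Bob whether $b\in S'$. If both say yes, they output the value of $f$ on the rectangle. Otherwise they exchange inputs and output $f(a,b)$.

The extended protocol computes $f$ and uses at most $L+4$ more bits. The "yes, yes" leaf below $t$ contributes exactly $g(z_t)$ to the concealed information, and all other contributions are nonnegative. ∎

## 4. From the table to a concave function

Let $Q=[0,nK]^n$. A function on $Q$ is *separately concave* if it is concave on every segment in $Q$ whose direction is one-sided.

**Lemma 2.** *There is a separately concave function $\Psi\ge g$ on $Q$ with*
$$\Psi(K\mathbf 1)\le w+\frac{16n^8L}{q}K^2.$$

*Proof.* Put $G=M^2L$. By (P), $0\le g\le\varphi(M\mathbf 1)\le G$ on $\Gamma$. Since $d=0$ is allowed in (4),
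$$0\le g=W_0\le W_1\le\dots\le W_T\le G.$$

**Step 1: average over time.** For real $z\in[0,M]^n$, define
$$U(z)=\frac1T\sum_{k=0}^{T-1}W_k(\lceil z\rceil),$$
and put $U=0$ elsewhere. Since $g$ is nondecreasing,
$$g(z)\le U(z)\le W_T(\lceil z\rceil)\qquad\text{for }z\in[0,M]^n. \tag{5}$$
Let $d$ be a one-sided integer vector with $z\pm d\in[0,M]^n$. Then $\lceil z\pm d\rceil=\lceil z\rceil\pm d$, so (4) gives a telescoping bound:
$$U(z+d)+U(z-d)-2U(z)\le\frac2T\sum_{k=0}^{T-1}(W_{k+1}-W_k)(\lceil z\rceil)\le\frac{2G}T. \tag{6}$$

**Step 2: average over space.** Let $\rho$ be the density of $1+\xi_1+\dots+\xi_5$, where the $\xi_i$ are independent and uniform on $[0,1]$. It is supported on $[1,6]$. For continuous $h$, the convolution of $h$ with the uniform density has derivative $h(\cdot)-h(\cdot-1)$. Applying this three times shows that $\rho$ is $C^3$ and that $\int|\rho^{(j)}|\le2^j$ for $j\le3$.

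Let $\eta\in[1,6]^n$ have independent coordinates with density $\rho$, and define
$$F(z)=\mathbb E\,U(z+s\eta)=\int U(\zeta)\prod_{i=1}^n\frac1s\,\rho\Bigl(\frac{\zeta_i-z_i}{s}\Bigr)\,d\zeta .$$
Differentiate under the integral and use $0\le U\le G$. This shows that $F$ is $C^3$ on $\mathbb R^n$, with
$$|\partial_i\partial_jF|\le\frac{4G}{s^2},\qquad|\partial_i\partial_j\partial_kF|\le\frac{8G}{s^3}\qquad\text{for all }i,j,k. \tag{7}$$

Let $z\in Q$, and let $d$ be a one-sided integer vector with $\|d\|_\infty\le\ell$. The points $z+s\eta\pm d$ lie in $[0,M]^n$, because $\ell\le s$ and $7s\le K$. We may therefore average (5) and (6) over $\eta$. Using $g(z+s\eta)\ge g(z)$, we obtain
$$F(z)\ge g(z),\qquad F(K\mathbf 1)\le w,\qquad F(z+d)+F(z-d)-2F(z)\le\frac{2G}T. \tag{8}$$

**Step 3: correct by a quadratic.** Let $H$ be the Hessian of $F$ at a point $z\in Q$, and let $u$ be any one-sided Euclidean unit vector. The integer vector $d=\lceil\ell u\rceil$ is one-sided, with $|d_i|\le\ell$ and $|d_i-\ell u_i|\le1$. Hence $|d_id_j-\ell^2u_iu_j|\le2\ell$, and (7) gives
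$$\ell^2\,u^{\mathsf T}Hu\le d^{\mathsf T}Hd+n^2\cdot2\ell\cdot\frac{4G}{s^2}.$$
Taylor's theorem and (7) give
$$d^{\mathsf T}Hd\le F(z+d)+F(z-d)-2F(z)+2\cdot\frac{(n\ell)^3}{6}\cdot\frac{8G}{s^3}.$$
Combine these two inequalities with (8). Since $s=\ell^2$, $T=\ell^3$ and $n\ge2$,
$$u^{\mathsf T}Hu\le\Bigl(2+\frac83n^3+8n^2\Bigr)\frac G{\ell^5}\le2\lambda,\qquad\text{where }\lambda=\frac{4n^3G}{\ell^5}.$$
It follows that
$$\Psi(z)=F(z)+\lambda\bigl(n^3K^2-\|z\|_2^2\bigr)$$
is separately concave on $Q$. On $Q$ we have $\|z\|_2^2\le n^3K^2$, so $\Psi\ge F\ge g$. Finally, $\Psi(K\mathbf 1)\le w+\lambda n^3K^2$, and
$$\lambda n^3=\frac{4n^6\cdot4n^2q^{14}L}{q^{15}}=\frac{16n^8L}q .\qquad∎$$

## 5. Proof of the theorem

**Accuracy.** Take any protocol computing $f$. For a node $v$, let $\bar x_v$ and $\bar y_v$ be the averages of the coordinates of $x_v$ and $y_v$. Put $r_v=\bar x_v\bar y_v$, which is the probability of reaching $v$ on uniformly random inputs. Nodes with $r_v=0$ are never reached and contribute nothing, so we omit them. For all other nodes, define
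$$Z_v=K\Bigl(\frac{x_v}{\bar x_v},\ \frac{y_v}{\bar y_v}\Bigr)\in Q.$$
By (1), every internal node satisfies
$$r_v=r_{v0}+r_{v1},\qquad r_vZ_v=r_{v0}Z_{v0}+r_{v1}Z_{v1},$$
and the points $Z_v,Z_{v0},Z_{v1}$ agree on the silent player's coordinates. The function $\Psi$ of Lemma 2 therefore satisfies
$$r_v\Psi(Z_v)\ge r_{v0}\Psi(Z_{v0})+r_{v1}\Psi(Z_{v1}).$$
Apply this repeatedly from the root, where $r=1$ and $Z=K\mathbf 1$. Then use $\Psi\ge g$, property (P), and (3):
$$\Psi(K\mathbf 1)\ge\sum_t r_t\,g(Z_t)=K^2\sum_t g(z_t)\ge K^2\sum_t\varphi(z_t).$$
Taking the supremum over protocols and applying Lemma 2 yields
$$V\le\frac w{K^2}+\frac{16n^8L}q=\Bigl(1+\frac6q\Bigr)^2\widehat V+\frac{16n^8L}q.$$
We have $(1+6/q)^2\le1+18/q$, and $\widehat V\le V\le L\le n$ by Lemma 1. Hence
$$0\le V-\widehat V\le\frac{(18+16n^8)L}{q}\le\frac{17n^9}q.$$
Choose $q=\lceil34n^9/\alpha\rceil$, so that $0\le V-\widehat V\le\alpha/2$.

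**Part 2.** The protocol of Lemma 1 has depth at most $q^9+L+4=(n/\alpha)^{O(1)}$. By (2), its cost is at most
$$\varphi(\mathbf 1)-\widehat V\le IC_\mu(f)+\alpha/2.$$

**Part 1.** It remains to compute $\varphi(\mathbf 1)-\widehat V$ within $\alpha/2$. At a grid point, $\varphi$ is a signed sum of $O(N)$ terms of the form $\theta\log\theta$. Each $\theta$ is a linear form in $\mu$ with integer coefficients in $[0,M^2]$. So a dyadic approximation to $\varphi$ within $\alpha/4$ can be found in time $(n/\alpha)^{O(1)}$, using $O(\log(n/\alpha))$ digits of each entry of $\mu$. Trying all $2^n$ rectangles gives $g$ to the same accuracy.

Run (4) in exact arithmetic on these approximations. Averages and maxima do not increase the largest error, so $\widehat V$ is obtained within $\alpha/4$, as is $\varphi(\mathbf 1)$. Each of the $T$ iterations takes $O(|\Gamma|^2)$ arithmetic operations and lengthens the numbers by at most one bit. Since
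$$T=(n/\alpha)^{O(1)}\qquad\text{and}\qquad|\Gamma|=(2nq^7+1)^n=(n/\alpha)^{O(n)},$$
the total time is $(n/\alpha)^{O(n)}$. ∎

**Remark (external information).** Both parts also hold for the external information cost $I(AB;\Pi)$, whose computability is noted in [3]. Replace $\varphi$ by
$$\sum_{a,b}\nu(a,b)\log\frac{\|\nu\|_1}{\nu(a,b)}.$$
Its derivative with respect to $\nu(a,b)$ is $\log(\|\nu\|_1/\nu(a,b))\ge0$, so it satisfies (P). Its value at $\mathbf 1$ is $H(AB)\le L$, and its sum over the leaves is $H(AB|\Pi)$, which gives (2). The rest of the proof is unchanged.
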